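# The Value of Compliance Information for Nonparametric Testing in Instrumental Variable Models

Claude

*Autonomous unpublished manuscript*

## Abstract

In randomized experiments with noncompliance, the hypothesis of no effect for compliers is usually tested by intention to treat (ITT). This inflates the required sample size by $\phi^{-2}$, where $\phi$ is the proportion of compliers. We determine how much of this loss can be recovered from the treatment actually received. For smooth distributional effects, we find the exact limit of the minimax power among tests that are valid in finite samples under arbitrary confounding. The result covers strong and weak instruments, and one-sided and two-sided noncompliance.

There is a sharp threshold. If the bias of the as-treated comparison can be as large as the effect, ITT tests are asymptotically minimax, including the constant. Below this threshold, all ITT tests are strictly suboptimal. When neither treatment is rare, the factor $\phi^{-2}$ in the nonparametric term of the sample size becomes $\phi^{-1}$, and sufficiently weak instruments allow the parametric rate. A tuning-free permutation test attains the optimal sample size up to an iterated logarithm.

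## 1 Introduction

An instrumental variable (IV) identifies the two potential outcome distributions of the compliers, the subjects whose treatment follows their encouragement (Angrist et al., 1996; Abadie, 2002). These distributions are equal exactly when the outcome is independent of the instrument. Any two-sample comparison of the randomized arms is therefore a valid test of no effect. Such an intention-to-treat (ITT) test discards the treatment received.

Rubin (1998) argued that this wastes power, and proposed using compliance behavior within a randomization test. Gains have been reported under parametric outcome models (Becque and White, 2008). However, Forastiere et al. (2018) found that imputing compliance classes can cost either power or validity. Lee et al. (2016) pursued the same goal nonparametrically with the binomial likelihood ratio test. It does well in their simulations, but they prove that it is asymptotically equivalent to the Anderson–Darling ITT test. This leaves the basic question open. Can compliance information give a first-order gain over every ITT test, with validity resting only on the IV assumptions? If so, when, and how large is the gain?

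We answer these questions in the minimax framework. The ITT contrast is unbiased, but it is diluted by the proportion $\phi$ of compliers. The as-treated contrast is undiluted, but it is confounded. Their inner product vanishes under the null whatever the confounding, and it is diluted only once, whereas the squared ITT contrast is diluted twice.

Consider effects of size $\delta$ and smoothness $s$, and let $\mu$ be the proportion treated. If confounding cannot cancel the effect, we show that the necessary and sufficient sample size changes from

$$
\frac{1}{\phi^2\,\delta^{2+1/(2s)}}\quad\text{for ITT tests}\qquad\text{to}\qquad
\frac{1}{\phi^2\delta^2}+\frac{1}{\phi\sqrt{\mu(1-\mu)}\;\delta^{2+1/(2s)}}\quad\text{for all valid tests.}
$$

Our main result, Theorem 2, gives the limiting minimax power itself. It also shows that the gain disappears exactly when cancellation becomes possible. The restriction on confounding concerns power only, and is never used for the level.

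We build on several earlier ideas. Minimax testing rates go back to Ingster (1993), and the sharp constant for a single Gaussian signal is due to Ermakov (1990); see also Ji and Nussbaum (2012). We use their method of Gaussian priors and saddle points, and our formula reduces to Ermakov's for ITT tests. Kania et al. (2026) obtain rates for Gaussian testing aided by fixed, untrusted predictions of the signal. Here the untrusted information is noisy and comes from the same subjects as the trusted information, and we obtain exact constants. Choosing a test from a planning sample follows Heller et al. (2009). Our sharp statistic has the form of a combination of jackknife Anderson–Rubin and score statistics for many instruments (Mikusheva and Sun, 2022; Matsushita and Otsu, 2024; Lim et al., 2024), with functions of the outcome rank in place of instruments. Coussens and Spiess (2021) obtain a different gain, by predicting compliance from covariates. We use no covariates.

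Section 2 sets up the problem. Section 3 gives the permutation test (Theorem 1), and Section 4 gives the sharp theory (Theorem 2). Section 5 evaluates the gain for the Oregon Health Insurance Experiment. The supplement contains all proofs.

## 2 Framework and Review

### 2.1 Assumptions and Identified Contrasts

We observe $n$ independent copies of $(Z,D,Y)$, consisting of a binary instrument, a binary treatment and a real outcome.

**Assumption 1.**

- (a) *Consistency and exclusion:* $D=D(Z)$ and $Y=Y(D)$.
- (b) *Randomization:* $Z$ is independent of $(D(0),D(1),Y(0),Y(1))$, and $p=1-q=\mathbb P(Z=1)\in(0,1)$ is fixed.
- (c) *Monotonicity and relevance:* $D(1)\ge D(0)$ and $\phi=\mathbb P\{D(1)>D(0)\}>0$.
- (d) *Continuity:* the distribution function $H$ of $Y$ is continuous.

The pair $S=(D(0),D(1))$ is the compliance class: never-taker, complier or always-taker. Write $\mu_z=\mathbb P(D=1\mid Z=z)$, so that $\phi=\mu_1-\mu_0$, and write $\mu=\mathbb P(D=1)$. Define

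$$
\sigma^2=q\mu_0(1-\mu_0)+p\mu_1(1-\mu_1),\qquad \varepsilon=\frac{Z-p}{\sqrt{pq}},\qquad R=\frac{D-\mu_Z}{\sigma}.
$$

We assume that there is some noncompliance, so that $\sigma>0$. The variables $\varepsilon$ and $R$ are standardized and uncorrelated, and $\mu(1-\mu)=pq\phi^2+\sigma^2$.

We work on the rank scale $U=H(Y)$, with the norm and inner product of $L^2[0,1]$. Let $g_0$ and $g_1$ be the densities of $U$ for untreated and treated compliers, and let $f_{zd}$ be its density given $Z=z,D=d$. The *effect* is
$$\tau=g_1-g_0 .$$
The *as-treated contrast* in an arm with $0<\mu_z<1$ is $\zeta_z=f_{z1}-f_{z0}$. Let $\zeta$ be the average of these contrasts, weighted by the two terms of $\sigma^2$. Since the arm densities differ by $\phi\tau$,

$$
f_{zd}=1+(z-p)\phi\tau+(d-\mu_z)\zeta_z,\qquad
\mathbb E(\varepsilon\mid U)=\sqrt{pq}\,\phi\,\tau(U),\qquad \mathbb E(R\mid U)=\sigma\zeta(U). \tag{1}
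$$

Cells of probability zero are omitted throughout, and the term in $\zeta_z$ is absent when $\mu_z\in\{0,1\}$. The difference between the densities of $U$ among all treated and all untreated subjects is

$$
\xi=\frac{pq\phi^2\,\tau+\sigma^2\zeta}{pq\phi^2+\sigma^2}. \tag{2}
$$

If the compliance class is independent of the potential outcomes, then $\zeta_z=\xi=\tau$.

### 2.2 Testing the Hypothesis of No Effect

The null hypothesis is $H_0:\tau=0$. A possibly randomized test is *valid* if, at the given $n$, it rejects with probability at most $\alpha\in(0,1)$ under every law satisfying Assumption 1 and $H_0$. An *ITT test* uses only the pairs $(Z_i,Y_i)$. Examples are the Kolmogorov–Smirnov test of Abadie (2002), the Anderson–Darling test, and the simple binomial likelihood ratio test of Lee et al. (2016).

Let $e_0=1$ and $e_j(t)=\sqrt2\cos(\pi jt)$, and write $\tau_j=\langle\tau,e_j\rangle$. Let $\mathcal W(s,L)$ be the Sobolev class of mean-zero functions with $\sum_{j\ge1}j^{2s}\tau_j^2\le L^2$. For $\lambda>0$ and $\Gamma\in[0,\infty]$, let $\mathcal A_n$ consist of the IV laws with given $\mu_0,\mu_1$ such that

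$$
\tau\in\mathcal W(s,L),\qquad \|\tau\|\ge\delta,\qquad \|\zeta_z/\lambda-\tau\|\le\Gamma\|\tau\|\ \text{ whenever }0<\mu_z<1. \tag{3}
$$

For $\lambda=1$, the parameter $\Gamma$ bounds the as-treated bias relative to the effect. Other values of $\lambda$ let confounding magnify or attenuate the effect. The last condition in (3) holds for some $\lambda$ and some $\Gamma<1$ whenever the inner products $\langle\zeta_z,\tau\rangle$ are positive. No smoothness is required of $\zeta_z$.

The quantity of interest is

$$
\operatorname{Pow}_n=\sup_{\psi\text{ valid}}\ \inf_{P\in\mathcal A_n}\mathbb E_P\psi .
$$

We write $\operatorname{Pow}_n^{\rm ITT}$ for the same supremum over valid ITT tests.

## 3 The Cross-Score Approach

### 3.1 Constructing the Test

Let $n\ge4$ and $m=\lfloor n/2\rfloor$. Take the first $m$ subjects as a pilot sample and the next $m$ as the main sample, and sort each sample by outcome. Let $\mathbf D$ be the sorted vector of pilot *treatments*, and $\mathbf Z$ the sorted vector of main-sample *instruments*.

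With $t_i=(i-\frac12)/m$, the *cosine vectors* $m^{-1/2}(e_j(t_i))_{i\le m}$, $0\le j<m$, are orthonormal. Let $\Pi_J$ project onto those with $1\le j\le J$. With the convention $0/0=0$, define

$$
T_J=\frac{\langle\mathbf Z,\Pi_J\mathbf D\rangle}{\|\Pi_J\mathbf D\|},\qquad
T^{\max}=\max_{l\ge0:\ 2^l<m}\Big\{|T_{2^l}|-\sqrt{2\log(l+1)}\Big\}.
$$

Thus $T_J$ is a linear rank statistic whose scores are the smoothed treatment rates at each outcome rank. The *cross-score test* rejects when the $p$-value of $T^{\max}$, computed by permuting $\mathbf Z$, is at most $\alpha$.

### 3.2 Finite-Sample Properties

**Theorem 1.** *(a) The cross-score test is valid.*

*(b) Fix $s\ge1$, $L>0$, $\rho\in(0,1]$ and $\beta\in(0,1)$. Suppose that $0\ne\tau\in\mathcal W(s,L)$ and $|\langle\tau,\xi\rangle|\ge\rho\|\tau\|\|\xi\|$. Put*

$$
I=npq\phi^2\|\tau\|^2,\qquad I'=n\mu(1-\mu)\|\xi\|^2,\qquad k_\tau=(L/\|\tau\|)^{1/s},\qquad \ell=\log\log(k_\tau+16).
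$$

*There is a constant $C=C(p,s,L,\rho,\alpha,\beta)$ such that the power is at least $1-\beta$ whenever*

$$
I\ge C\ell,\qquad I'\ge C,\qquad I\,I'\ge Ck_\tau\ell .
$$

*Proof.* Section B of the supplement.

We will see that ITT tests need $I^2\gtrsim k_\tau$ in the worst case. The theorem replaces one factor $I$ by the as-treated information $I'$, which does not carry the factor $\phi^2$. The confounding may be large, and may even reverse the sign of the as-treated contrast. To retain consistency when $\xi\perp\tau$, one can split the level with any consistent ITT test.

## 4 Sharp Minimax Power

### 4.1 General Version

Fix $s>1$, $L$, $\lambda$ and $\Gamma$. Let $\delta=\delta_n\to0$, and let $\mu_0,\mu_1$ depend on $n$ in any way. Define

$$
k=(L/\delta)^{1/s},\qquad a=npq\phi^2,\qquad b=n\lambda^2\sigma^2,
$$

$$
A_n=\frac{a\delta^2}{\sqrt k},\qquad w_n=\frac{b\delta^2}{k+b\delta^2},\qquad B_n^2=a\delta^2w_n .
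$$

Here $k$ is the effective dimension of the problem. The number $w_n$ measures how well the as-treated contrast can be estimated.

**Definition 1.** A *profile* is a step function $G$ from $(0,\infty)$ to the positive semidefinite $2\times2$ matrices, with finitely many steps and bounded support, such that

$$
\int G_{11}=1,\qquad \int t^{2s}G_{11}(t)\,dt\le1,\qquad \int(G_{11}-2G_{12}+G_{22})\le\Gamma^2 .
$$

Given $A,B\ge0$ and $w\in[0,1]$, let $u^2$ be the infimum over profiles of

$$
\mathcal J(G)=\int_0^\infty\left\{\frac{A^2}{2}G_{11}^2+\frac{B^2G_{12}^2}{1-w+wG_{22}}\right\}dt . \tag{4}
$$

Let $\Phi$ be the standard normal distribution function, $z_\alpha=\Phi^{-1}(1-\alpha)$, and $\kappa^2=(2s+1)(4s+1)^{-1-1/(2s)}$.

**Theorem 2.** *In (a)–(c), suppose that $A_n\to A<\infty$.*

*(a) For every $\Gamma$, $\operatorname{Pow}_n^{\rm ITT}\to\Phi(\kappa A-z_\alpha)$.*

*(b) If $\Gamma\ge1$, then also $\operatorname{Pow}_n\to\Phi(\kappa A-z_\alpha)$.*

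*(c) If $\Gamma<1$, $B_n\to B<\infty$ and $w_n\to w$, then*

$$
\operatorname{Pow}_n\to\Phi(u-z_\alpha).
$$

*Moreover, $u^2\ge\kappa^2A^2+cB^2$ for a constant $c=c(s,\Gamma)>0$.*

*(d) If $A_n\to\infty$, then $\operatorname{Pow}_n^{\rm ITT}\to1$. If $\Gamma<1$ and $B_n\to\infty$, then $\operatorname{Pow}_n\to1$.*

*Proof.* Sections C–E of the supplement.

The second term of (4) is the contribution of compliance information. To attain it, we replace sample splitting by a leave-one-out statistic

$$
\sum_{i\ne j}\big(K_{ij}\varepsilon_i\varepsilon_j+M_{ij}\varepsilon_iR_j\big),
$$

where subjects are indexed by outcome rank. Its randomization distribution depends on the unobserved compliance classes. We show that, after studentization and a screening step, its largest critical value over all $3^n$ configurations of classes is asymptotically no larger than the normal one. Finite-sample validity therefore costs no limiting power.

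### 4.2 Explicit Versions

**Corollary 1 (sample size).** *Let $\Gamma<1$, and put*

$$
n_{\rm ITT}=\frac{\sqrt k}{\phi^2\delta^2},\qquad
n_*=\frac1{\phi^2\delta^2}+\frac{\sqrt k}{\phi\sqrt{\mu(1-\mu)}\,\delta^2}.
$$

*Then $\operatorname{Pow}_n\to1$ if $n/n_*\to\infty$, and $\operatorname{Pow}_n\to\alpha$ if $n/n_*\to0$. The same holds for $\operatorname{Pow}_n^{\rm ITT}$ with $n_{\rm ITT}$ in place of $n_*$. The cross-score test has power at least $1-\beta$ throughout $\mathcal A_n$ once $n\ge Cn_*\log\log(k+16)$.*

The saving $n_{\rm ITT}/n_*$ has order $\min\{\sqrt k,\sqrt{\mu(1-\mu)}/\phi\}$. The nonparametric term of $n_*$ grows like $\phi^{-1}$ when $\mu$ stays away from 0 and 1. It grows like $\phi^{-3/2}$ when there are no always-takers.

**Corollary 2 (constants).** *In the setting of Theorem 2(c):*

*(a) Suppose that $\Gamma=0$ and $w=0$. The latter holds whenever $\mu_0,\mu_1$ are fixed. Then the limiting power is given by the ITT formula with $n\phi^2$ replaced by*

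$$
n_{\rm eff}=n\phi\sqrt{\phi^2+2\lambda^2\sigma^2/(pq)} . \tag{5}
$$

*(b) Suppose that $w=1$. Then $\operatorname{Pow}_n^{\rm ITT}\to\alpha$, whereas*

$$
\operatorname{Pow}_n=\Phi\Big(\sqrt{(1-\Gamma^2)\,npq}\ \phi\,\delta-z_\alpha\Big)+o(1).
$$

*Proof.* Section E of the supplement proves both corollaries.

For $B>0$, case (b) is the weak instrument regime $\phi\ll\sigma/\sqrt k$. At $\Gamma=0$, the displayed power is that of the one-sided score test based on $\sum_i\varepsilon_i\tau(U_i)$, for an effect of norm $\delta$. So in this regime compliance information is worth as much as knowing the shape of the effect, while every ITT test has trivial worst-case power.

## 5 The Oregon Health Insurance Experiment

Lee et al. (2016) study 1,117 participants in the Oregon Medicaid lottery, with $p=0.489$, $\mu_0=0.226$ and $\mu_1=0.511$. Table 1 evaluates (5) with $\lambda=1$ for this design, and for three designs with $p=1/2$.

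**Table 1.** Effective sample size as a fraction of $n$.

| Design | $(\mu_0,\mu_1)$ | Best ITT test | Best valid test | Ratio |
|---|---|---|---|---|
| Oregon | (0.226, 0.511) | 0.081 | 0.380 | 4.7 |
| Equal classes | (1/3, 2/3) | 0.111 | 0.458 | 4.1 |
| Weaker instrument | (0.4, 0.6) | 0.040 | 0.280 | 7.0 |
| No always-takers | (0, 0.5) | 0.250 | 0.559 | 2.2 |

These are asymptotic minimax comparisons at $\Gamma=0$. They are not estimates of finite-sample power for the Oregon outcomes.

## 6 Discussion

Compliance information can improve a nonparametric test of no effect by an unbounded factor in sample size, at no cost in validity. It does so by indicating where to look for the effect. The term $1/(\phi^2\delta^2)$, which is the cost of testing in a known direction, remains.

The tests that approach the sharp constant depend on the parameters of $\mathcal A_n$, and their exact critical values are expensive to compute. The normal critical value is a substitute that is asymptotically valid, uniformly over the null. The cross-score test has neither drawback, but we prove only its rate. Sharp adaptation, rougher effects and multivariate outcomes are left open.

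---

# Supplementary Materials

## A Preliminaries

The norm of a vector is Euclidean. Constants never depend on $n,\delta,\mu_0,\mu_1$ or on the particular law under consideration, although in asymptotic arguments they may depend on the limits $A,B,w$.

A cosine polynomial $F$ of degree at most $J$ satisfies

$$
\|F\|_\infty\le\sqrt{2J+1}\,\|F\|,\qquad \|F'\|\le\pi J\|F\|,\qquad \|F'\|_\infty\le\sqrt{2J}\,\|F'\| .
$$

If $\tau\in\mathcal W(s,L)$ with $s\ge1$, and $\tau^J=\sum_{j\le J}\tau_je_j$, then $\|\tau\|\le L$, $\|\tau'\|\le\pi L$ and $\|\tau-\tau^J\|\le LJ^{-s}$.

Consider a sample of size $m$, sorted by outcome. Given the outcomes, the pairs $(Z_i,D_i)$ are independent, and the law of the $i$th pair is determined by the order statistic $U_{(i)}$. For $t\in((i-1)/m,i/m]$, set $\chi(t)=U_{(i)}$ and $\bar\chi(t)=t_i$. Then $\sup_t|\bar\chi(t)-t|\le1/m$. The Dvoretzky–Kiefer–Wolfowitz inequality gives $\sup_t|\chi(t)-t|=O_P(m^{-1/2})$.

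**Lemma A1.** *If $F$ is absolutely continuous and $\sup_t|\chi(t)-t|\le\Delta$, then $\|F\circ\chi-F\|\le\sqrt2\,\Delta\|F'\|$. The same holds for $\bar\chi$.*

*Proof.* By Cauchy–Schwarz, $|F(\chi(t))-F(t)|^2\le\Delta\int_{|v-t|\le\Delta}F'(v)^2dv$. Integrate over $t$. ∎

**Lemma A2.** *Let $f\in L^2[0,1]$ and $1\le J<m$. The coordinates of $m^{-1/2}(f(U_{(i)}))_i$ along the cosine vectors $0,\dots,J$ differ from $(\langle f,e_j\rangle)_{j\le J}$ by $O_P(J/\sqrt m)\|f\|$ in norm, uniformly in $f$.*

*Proof.* The $j$th coordinate is $\langle e_j\circ\bar\chi,f\circ\chi\rangle$. We have $\mathbb E\|f\circ\chi\|^2=\|f\|^2$. By Lemma A1, $\|F\circ\bar\chi-F\circ\chi\|=O_P(J/\sqrt m)$ simultaneously for all unit cosine polynomials $F$ of degree at most $J$. So we may replace $\bar\chi$ by $\chi$. The resulting coordinate $m^{-1}\sum_ie_j(U_i)f(U_i)$ has mean $\langle f,e_j\rangle$ and variance at most $2\|f\|^2/m$. ∎

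## B Proof of Theorem 1

**Lemma B1.** *Let $c$ be a unit vector orthogonal to the constants, and let $\mathbf Z$ be a uniformly random rearrangement of a binary vector. Then $\mathbb P(|\langle c,\mathbf Z\rangle|\ge t)\le2e^{-t^2}$ for $t\ge0$.*

*Proof.* Permutation distributions are negatively associated (Joag-Dev and Proschan, 1983). Hence Hoeffding's bound $\mathbb Ee^{\langle v,\mathbf Z-\mathbb E\mathbf Z\rangle}\le e^{\|v\|^2/8}$ holds for vectors $v$ of one sign. Splitting $c$ into its positive and negative parts and applying Cauchy–Schwarz gives $\mathbb Ee^{y\langle c,\mathbf Z\rangle}\le e^{y^2/4}$. Take $y=\pm2t$. ∎

For later use, we allow the pilot variable $X$ in $T_J$ to be either $D$ or $Z$. When $X=Z$, the statistic is an ITT statistic, and we read $\xi=\phi\tau$ and $I'=I$.

**Proposition B2.** *Suppose that $\tau\in\mathcal W(s,L)$, $|\langle\tau,\xi\rangle|\ge\rho\|\tau\|\|\xi\|$, $1\le J<m$ and $LJ^{-s}\le\rho\|\tau\|/2$. There are $c,C>0$, depending only on $p,L,\rho,\beta$, such that $I'\ge C$ and $II'\ge CJ$ imply*

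$$
\mathbb P\Big\{|T_J|\ge c\min(I,\,II'/J)^{1/2}-C\Big\}\ge1-\beta .
$$

*Proof.* Let $\varsigma^2=\operatorname{Var}X$ and $W=(X-\mathbb EX)/\varsigma$. Then $\mathbb E(W\mid U)=\omega(U)$ with $\omega=\varsigma\xi$, and $I'=n\|\omega\|^2$. Using the sorted vector $\mathbf W$ in the pilot leaves $T_J$ unchanged. Put $\mathbf t=(\tau^J(t_i))_i$, which lies in the range of $\Pi_J$. Each of the finitely many bounds on random quantities below holds with probability as close to one as we wish, once its constant is large enough.

*The denominator.* The conditional mean of $\mathbf W$ given the outcomes has expected squared norm $m\|\omega\|^2$. The diagonal entries of $\Pi_J$ are at most $2J/m$, so the projected noise has expected squared norm at most $2J$. Thus

$$
\|\Pi_J\mathbf W\|^2\lesssim J+I' . \tag{6}
$$

*The pilot signal.* Write

$$
\langle\mathbf t,\mathbf W\rangle=\sum_i\tau^J(U_i)W_i+\langle\mathbf d,\mathbf W\rangle,\qquad d_i=\tau^J(t_i)-\tau^J(U_{(i)}).
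$$

Lemma A1 gives $\|\mathbf d\|\lesssim1$, and the bound on $\|(\tau^J)'\|_\infty$ gives $\max_id_i^2\lesssim J/m$. Separating the conditional mean of $\mathbf W$ from its noise yields $|\langle\mathbf d,\mathbf W\rangle|\lesssim\sqrt{I'}+\sqrt J$.

The remaining sum has i.i.d. terms. Its mean $m\langle\tau^J,\omega\rangle$ is at least $m\rho\|\tau\|\|\omega\|/2$ in absolute value. Since $W^2=1+(1-2\mathbb EX)W/\varsigma$, its variance is at most $m\|\tau\|^2(1+\sqrt{2J+1}\,\|\omega\|/\varsigma)$. As $n\varsigma^2\ge I/L^2$, the ratio of variance to squared mean is

$$
\lesssim 1/I'+\sqrt{J/(II')}.
$$

This is small when $C$ is large. By Chebyshev's inequality,

$$
|\langle\mathbf t,\mathbf W\rangle|\ge c\,n\|\tau\|\|\omega\|-C\sqrt{J+I'} . \tag{7}
$$

*The main sample.* Given its outcomes, $\mathbf Z$ has mean $p\mathbf 1+pq\phi\,\mathbf t'$, where $\mathbf t'=(\tau(U_{(i)}))_i$. Its noise has variance at most $1/4$ along any unit vector chosen from the pilot. For a unit cosine polynomial $F$ of degree at most $J$, Lemma A1 and $F\perp\tau-\tau^J$ give

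$$
\sqrt m\,\big|\langle F\circ\bar\chi,\ \tau\circ\chi-\tau^J\circ\bar\chi\rangle\big|
\lesssim 1+\sqrt m\,\big|\langle F\circ\bar\chi-F,\ \tau-\tau^J\rangle\big|
\lesssim 1+\frac{J^{1-s}}{\sqrt m},
$$

simultaneously in $F$. Therefore $\|\Pi_J(\mathbf t'-\mathbf t)\|\lesssim1$, and

$$
\Big|T_J-pq\phi\,\frac{\langle\mathbf t,\mathbf W\rangle}{\|\Pi_J\mathbf W\|}\Big|\lesssim1 .
$$

With (6) and (7), this gives $|T_J|\ge c\sqrt{II'/(J+I')}-C$, as required. ∎

**Proof of Theorem 1.** Under $H_0$, the vector $\mathbf Z$ has i.i.d. entries given the pilot and the main-sample outcomes. This proves (a).

By Lemma B1, the permutation probability of $\{T^{\max}\ge t\}$, for $t\ge 0$, is at most $2e^{-t^2}\sum_l(l+1)^{-2}\le4e^{-t^2}$. So the test rejects whenever $T^{\max}\ge\sqrt{\log(4/\alpha)}$.

Take the smallest $J=2^l$ with $LJ^{-s}\le\rho\|\tau\|/2$. Then $J\le4k_\tau/\rho$, and its penalty is $O(\sqrt\ell)$. Also $k_\tau\le L^2/\|\tau\|^2\le L^2n/I$, so $J<m$ when $I$ is large. Proposition B2 now gives (b). ∎

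## C Proof of Theorem 2: Upper Bounds on Power

### C.1 Least favorable priors

Let $\tau,\zeta$ have mean zero, with $\|\tau\|_\infty+\|\zeta\|_\infty\le1/2$. Define $f_{zd}$ by (1) with $\zeta_0=\zeta_1=\zeta$. Give always-takers the outcome density $f_{01}$ and never-takers the density $f_{10}$. Give compliers the densities

$$
g_1=1+(q\mu_1+p\mu_0)\tau+(1-\mu_0-\mu_1)\zeta,\qquad g_0=g_1-\tau .
$$

All of these are at least $1/2$, however small $\phi$ is. Direct calculation shows that

$$
\mu_1f_{11}=\mu_0f_{01}+\phi g_1,\qquad (1-\mu_0)f_{00}=(1-\mu_1)f_{10}+\phi g_0 .
$$

We have thus defined an IV law $P_{\tau,\zeta}$ with uniform $H$, effect $\tau$ and as-treated contrasts $\zeta$.

For part (c), fix a profile $G$. If $\Gamma>0$, mix it with a small proportion of $G_{11}\mathbf 1\mathbf 1^{\mathsf T}$, to make the bias constraint strict. Then replace $G(t)$ by $(1+\gamma)^2G((1+\gamma)t)$ for a small $\gamma>0$, so that $\int G_{11}>1$ and $\int t^{2s}G_{11}<1$. Since $\mathcal J$ is convex, and the second change multiplies it by at most $(1+\gamma)^3$, these changes increase $\mathcal J$ by arbitrarily little.

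Under the *alternative prior*, the coefficient pairs $(\tau_j,\langle\zeta,e_j\rangle/\lambda)$, $j\ge1$, are independent $N(0,\delta^2G(j/k)/k)$. Under the *null prior*, $\zeta$ has the same law and $\tau=0$.

Let $\Theta_n$ be the set of pairs of mean-zero cosine polynomials of degree at most $Ck$ and norm at most $C\delta$. On $\Theta_n$, the sup norms are $O(\sqrt k\,\delta)=O(k^{1/2-s})=o(1)$. By the law of large numbers, both priors give $\Theta_n$ probability tending to one, for large $C$. For the same reason, $P_{\tau,\zeta}\in\mathcal A_n$ with probability tending to one under the alternative prior. When $\Gamma=0$, this uses that $\zeta=\lambda\tau$ almost surely.

For parts (a) and (b), we use the same construction with $G_{12}=G_{22}=0$, so that $\zeta=0$. The laws $P_{\tau,0}$ satisfy the bias condition when $\Gamma\ge1$. For any $\Gamma$, an ITT test has the same power at $P_{\tau,0}$ as at $P_{\tau,\lambda\tau}$, which satisfies the bias condition.

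### C.2 Reduction to a Gaussian problem

We use the main theorem of Nussbaum (1996). Consider densities $f$ on $[0,1]$ that are uniformly bounded away from zero and lie in a fixed Hölder ball of exponent greater than $1/2$. The Le Cam distance between $N$ observations from $f$ and the white noise model $\sqrt f\,dt+(4N)^{-1/2}dW_t$ tends to zero as $N\to\infty$.

On $\Theta_n$, the functions $f_{zd}-1$ lie in a fixed ball $\mathcal W(s,C')$. Since $s>1$, the theorem applies to each $f_{zd}$.

Let $\nu_{zd}=\mathbb P(Z=z,D=d)$. The cell counts are ancillary, and given them the cells provide independent samples from the $f_{zd}$. Pass to a subsequence along which each $n\nu_{zd}$ is bounded or tends to infinity.

- A cell of the first kind is asymptotically free of the parameter, because $\|f_{zd}-1\|_\infty\to0$.
- A cell of the second kind contains at most $n'\nu_{zd}$ subjects with probability tending to one, for a suitable $n'\sim n$.

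Replacing $n$ by $n'$ changes none of the limits $A,B,w$. So, up to $o(1)$ uniformly on $\Theta_n$, any power function can be reproduced from independent unit white noises with drifts $2\sqrt{n\nu_{zd}}(\sqrt{f_{zd}}-1)$.

*Case $w<1$, or $\zeta=0$.* Replace the drifts by $\sqrt{n\nu_{zd}}(f_{zd}-1)$. The total squared $L^2$ error is

$$
\lesssim k\delta^2\big(a\|\tau\|^2+b\|\zeta\|^2\big)=O(k^2\delta^2)=O(k^{2-2s})\to0 .
$$

The laws therefore change by $o(1)$ in total variation. The vectors $(\sqrt{\nu_{zd}}\,\varepsilon)_{z,d}$ and $(\sqrt{\nu_{zd}}\,R)_{z,d}$ are orthonormal. Hence the independent variables

$$
X_j\sim N(\sqrt a\,\tau_j,1),\qquad X_j'\sim N(\sqrt b\,\langle\zeta,e_j\rangle/\lambda,1)
$$

are sufficient.

*Case $w=1$.* Reveal $\zeta$ to the statistician, and subtract the drift corresponding to $P_{0,\zeta}$. What remains is $\sqrt{n\nu_{zd}}(z-p)\phi\tau\,\{1+O(\sqrt k\delta)\}$. Here $a\delta^2\to B^2$, so dropping the last factor has squared error $O(k\delta^2)\to0$. The sufficient statistics are $X_j$ and $X_j'=\langle\zeta,e_j\rangle$.

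### C.3 Completing the bound

The law of $X'_j$ is the same under both priors. Scale it to have variance one, replacing it by independent standard normal noise if it is degenerate. Under the null prior, the pairs $(X_j,X_j')$ are then i.i.d. standard normal. Under the alternative prior, they are independent centered normal pairs with covariance $\mathrm{Id}+k^{-1/2}\Omega_n(j/k)$. Here $\Omega_n$ converges uniformly to the step function $\Omega$ with

$$
\Omega_{11}=AG_{11},\qquad \Omega_{12}=\frac{BG_{12}}{\sqrt{1-w+wG_{22}}},\qquad \Omega_{22}=0 ,
$$

where $\Omega_{12}=0$ if $G_{22}=0$.

Only $O(k)$ pairs have a changed law. A second-order expansion and the central limit theorem show that, under the null prior, the log likelihood ratio converges to $N(-v/2,v)$, where

$$
v=\tfrac12\int\operatorname{tr}\Omega^2=\mathcal J(G).
$$

A valid test has size at most $\alpha+o(1)$ under the null prior. By the Neyman–Pearson lemma, its average power is at most $\Phi(\sqrt v-z_\alpha)+o(1)$.

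Taking the infimum over $G$ proves the upper bound in (c). The upper bounds in (a) and (b) follow because $\inf\frac12\int G_{11}^2=\kappa^2$, as shown in Section E. ∎

## D Proof of Theorem 2: Attaining the Bounds

For (a) and (b), we carry out the construction below with $B$ set to zero. Whenever $B=0$, all terms and statements involving $R$ are omitted, the test is an ITT test, and $u=\kappa A$. If $A=B=0$, a coin toss suffices. So assume $A+B>0$, in which case $u>0$ by Section E. Fix $0<\gamma<\min(\alpha,u^2/2)$.

If $A>0$, then $n\ge a\asymp k^{2s+1/2}$. If $B>0$, then $B_n^2\le ab\delta^4/k=A_n^2b/a$. This gives $a\lesssim b$, and then $b\gtrsim k^{2s+1/2}$. Consequently,

$$
k^2/n\to0,\quad k\delta^2\to0,\qquad\text{and, if }B>0,\quad \phi\lesssim\sigma,\quad k^2/(n\sigma^2)\to0 . \tag{8}
$$

### D.1 Large effects

Suppose that $\Gamma<1$. By (2) and (3), $\xi$ is a multiple, by a factor of at least $\min(1,\lambda)$, of a point within $\Gamma\|\tau\|$ of $\tau$. Hence, throughout $\mathcal A_n$,

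$$
\langle\tau,\xi\rangle\ge\sqrt{1-\Gamma^2}\,\|\tau\|\|\xi\|,\qquad I'\gtrsim(a+b)\|\tau\|^2 . \tag{9}
$$

Apply Proposition B2 with $X=Z$ and $\rho=1$ if $A>0$, and with $X=D$ and $\rho=\sqrt{1-\Gamma^2}$ otherwise. Take $J_0=\lceil(2/\rho)^{1/s}k\rceil$. Since $n\delta^2$ is bounded below, $J_0=O(\sqrt n)$, so $J_0<m$ eventually.

By Lemma B1, the test that rejects when $|T_{J_0}|\ge\sqrt{\log(2/\gamma)}$ has level $\gamma$. If $\|\tau\|\ge C_1\delta$ with $C_1\ge1$, then

$$
\min(I,\ I',\ II'/J_0)\gtrsim
\begin{cases}C_1^2\min(A_n,A_n^2), & X=Z,\\ C_1^2B_n^2, & X=D.\end{cases}
$$

We can therefore fix $C_1$ so that this test has power at least $1-\gamma$ on $\mathcal A_n\cap\{\|\tau\|\ge C_1\delta\}$ for large $n$. The same bounds with $C_1=1$ prove part (d).

### D.2 Choosing the weights

Given $h>0$ and an integer $N$, let $\mathcal B_l=\{j:(l-1)hk<j\le lhk\}$ for $l\le N$, and let $\mathcal B_{N+1}=\{j>Nhk\}$. For a law in $\mathcal A_n$, define

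$$
G^l=\delta^{-2}\sum_{j\in\mathcal B_l}\mathbf g_j\mathbf g_j^{\mathsf T},\qquad \mathbf g_j=(\tau_j,\langle\zeta,e_j\rangle/\lambda)^{\mathsf T}.
$$

For weights $x,y\in\mathbb R^N$, put

$$
\mathfrak m=\sum_{l\le N}\big(Ax_lG^l_{11}+By_lG^l_{12}\big),\qquad
\mathfrak v=\sum_{l\le N}\big[2hx_l^2+y_l^2\{(1-w)h+wG^l_{22}\}\big].
$$

**Lemma D1.** *There are $h,N,x,y$, independent of $n$, such that $2\mathfrak m-\mathfrak v\ge u^2-\gamma$ on $\mathcal A_n\cap\{\|\tau\|\le C_1\delta\}$. If $B=0$, we may take $y=0$.*

*Proof.* If $B=0$, then $y=0$ is optimal and only the entries $G_{11}^l$ matter, so we may argue as if $\zeta=\lambda\tau$ and $\Gamma=w=0$. Thus assume $\Gamma<1$. The tuple $(G^l)_{l\le N+1}$ lies in the compact convex set $\mathcal C$ of positive semidefinite tuples with

$$
1\le\sum_l G_{11}^l\le C_1^2,\qquad \sum_l\{(l-1)h\}^{2s}G_{11}^l\le1,\qquad \sum_l(G^l_{11}-2G^l_{12}+G^l_{22})\le\Gamma^2\sum_l G^l_{11}.
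$$

The function $2\mathfrak m-\mathfrak v$ is continuous, affine in the tuple, and concave in $(x,y)$. By Sion's minimax theorem,

$$
\sup_{x,y}\min_{\mathcal C}(2\mathfrak m-\mathfrak v)=\min_{\mathcal C}\Psi,\qquad
\Psi=\sum_{l\le N}\left\{\frac{A^2(G^l_{11})^2}{2h}+\frac{B^2(G^l_{12})^2}{(1-w)h+wG^l_{22}}\right\}.
$$

Scaling a tuple down does not increase $\Psi$, so assume $\sum_lG_{11}^l=1$. Then $\sum_lG^l_{22}\le(1+\Gamma)^2\le4$.

Define $G(t)=G^l/h$ on $((l-1)h,lh]$ for $l\le N+1$, and zero elsewhere. Since $G_{11}^{N+1}\le(Nh)^{-2s}$ and $G_{12}^2\le G_{11}G_{22}$,

$$
\mathcal J(G)\le\Psi+\frac{A^2(Nh)^{-4s}}{2h}+B^2(Nh)^{-2s}\max(1,4/h).
$$

Minkowski's inequality gives $\int t^{2s}G_{11}\le(1+h)^{2s}$. Hence $(1+h)G((1+h)t)$ is a profile, and $u^2\le(1+h)\mathcal J(G)$. Choose $h$ small and then $N$ large. ∎

### D.3 A central limit theorem

Sort the whole sample by outcome. Let $P_l$ project $\mathbb R^n$ onto the cosine vectors indexed by $\mathcal B_l$. Let $J=\lfloor Nhk\rfloor$, and let $P_*$ project onto the cosine vectors $0,\dots,2J$. Define

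$$
K=k^{-1/2}\sum_{l\le N}x_lP_l,\qquad M=(k+b\delta^2)^{-1/2}\sum_{l\le N}y_lP_l,
$$

$$
Q=\sum_{i\ne j}(K_{ij}\varepsilon_i\varepsilon_j+M_{ij}\varepsilon_iR_j),
$$

$$
\hat V=\|MR\|^2+\sum_{i\ne j}\big(2K_{ij}^2+4K_{ij}M_{ij}\varepsilon_jR_j+M_{ij}^2\varepsilon_iR_i\varepsilon_jR_j\big).
$$

The $R_i$ are always computed with the values $\mu_0,\mu_1,\sigma$ that define $\mathcal A_n$, even when these are not the true values.

**Lemma D2.** *Let the pairs $(Z_i,D_i)$ be independent, with arbitrary laws. Let $\theta$ and $\eta$ be the mean vectors of $(\varepsilon_i)$ and $(R_i)$. Suppose that*

$$
\max_i|\theta_i|\to0,\qquad \|\theta\|^2=o(k),\qquad \|P_*\eta\|^2=O(k+b\delta^2).
$$

*Then $\mathbb E\hat V=O(1)$ and $\operatorname{Var}\hat V\to0$. Along any subsequence with $\mathbb E\hat V\to V$, we have $V\ge0$ and*

$$
Q-\theta^{\mathsf T}K\theta-\theta^{\mathsf T}M\eta\ \Rightarrow\ N(0,V).
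$$

*Proof.* The matrices $K$ and $M$ have operator norm $O(k^{-1/2})$, entries $O(\sqrt k/n)$ and squared row norms $O(1/n)$. Also $|\varepsilon_i|\lesssim1$ and $|R_i|\le1/\sigma$. Put $r_i=\mathbb ER_i^2$ and $\Lambda=\operatorname{diag}(\sqrt{r_i})$.

*Step 1: the means control the variances.* Since $D$ is binary,

$$
R^2=(1-2\mu_Z)R/\sigma+\mu_Z(1-\mu_Z)/\sigma^2 .
$$

The last term is at most $1/\min(p,q)$. Replacing $\mu_Z$ by $\mu_0$ in the first term costs at most $2\phi|R|/\sigma\le R^2/2+2\phi^2/\sigma^2$. By (8), therefore,

$$
r_i\le C+\frac{2(1-2\mu_0)}{\sigma}\eta_i,\qquad\text{and so}\qquad \frac1n\sum_ir_i\le C+\frac{2\|P_*\eta\|}{\sigma\sqrt n}. \tag{10}
$$

These inequalities do not use the three hypotheses of the lemma. Under those hypotheses, they give $\|\eta\|^2\le\sum_ir_i=O(n)$.

Let $f$ be a unit vector in the span of the cosine vectors $1,\dots,J$. The vector $(f_i^2)$ lies in the range of $P_*$ and has norm at most $\sqrt{2J/n}$. By (10) and (8),

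$$
\sum_ir_if_i^2\lesssim1+\sqrt{k(k+b\delta^2)/b}=O(1).
$$

It follows that

$$
\|\Lambda M\|_{\rm op}\lesssim k^{-1/2},\qquad \|\Lambda M\|_F\lesssim1,\qquad \|M\eta\|\lesssim1,\qquad \max_i|(M\eta)_i|\lesssim\sqrt{k/n}. \tag{11}
$$

Let $K^\circ,M^\circ$ denote $K,M$ with their diagonals set to zero. The first two bounds also hold for $M^\circ$, because $\sqrt{r_i}\,|M_{ii}|\lesssim\sqrt k/(n\sigma)\lesssim k^{-1/2}$.

*Step 2: centering.* Write $\bar\varepsilon=\varepsilon-\theta$ and $\bar R=R-\eta$, and expand $Q$. Restoring the diagonals in the constant terms changes them by $O(k/\sqrt n)$. The terms $2\theta^{\mathsf T}K^\circ\bar\varepsilon$ and $\theta^{\mathsf T}M^\circ\bar R$ have variance $O(\|\theta\|^2/k)$. The term $\bar\varepsilon^{\mathsf T}(M-M^\circ)\eta$ has variance $O(k/n)$. All of these are negligible, which leaves

$$
Q_0=\bar\varepsilon^{\mathsf T}M\eta+\bar\varepsilon^{\mathsf T}K^\circ\bar\varepsilon+\bar\varepsilon^{\mathsf T}M^\circ\bar R .
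$$

*Step 3: normality.* Following Lindeberg, replace the pairs $(\bar\varepsilon_i,\bar R_i)$ one at a time by Gaussian pairs with the same covariance. The part of $Q_0$ involving pair $i$ is linear in that pair:

$$
\Delta_i=\bar\varepsilon_i\,(M\eta+2K^\circ\bar\varepsilon+M^\circ\bar R)_i+\bar R_i\,(M^\circ\bar\varepsilon)_i .
$$

Both the original and the Gaussian pairs satisfy $\mathbb E\bar\varepsilon_j^4\lesssim1$ and $\mathbb E\bar R_j^4\lesssim r_j/\sigma^2$. So at every stage of the replacement,

$$
\mathbb E\Delta_i^2\lesssim(M\eta)_i^2+\sum_jM_{ij}^2r_j+\frac{1+r_i}{n},
$$

$$
\mathbb E\Delta_i^4\lesssim(M\eta)_i^4+\Big(\sum_jM_{ij}^2r_j\Big)^2+\sigma^{-2}\sum_jM_{ij}^4r_j+\frac{1+r_i}{n^2\sigma^2}.
$$

By (11), these bounds sum over $i$ to $O(1)$ and $O(k/n+1/(n\sigma^2))$ respectively. Cauchy–Schwarz gives $\sum_i\mathbb E|\Delta_i|^3\to0$. By Taylor's theorem, the replacement changes the characteristic function of $Q_0$ by $o(1)$.

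After diagonalization, the Gaussian version of $Q_0$ is $\sum_j\{c_j\Xi_j+c'_j(\Xi_j^2-1)\}$, with i.i.d. standard normal $\Xi_j$. Its variance is bounded, and $\max_j|c_j'|\lesssim k^{-1/2}$ by (11). Its characteristic function is therefore $\exp(-t^2\operatorname{Var}Q_0/2)+o(1)$.

*Step 4: the variance.* Let $v_i=\operatorname{Cov}(\varepsilon_i,R_i)$. We have $\operatorname{Var}\varepsilon_i\to1$ uniformly in $i$, and $|v_i|+|\eta_i|\lesssim\sqrt{r_i}$. Hence

$$
\operatorname{Var}Q_0=\|M\eta\|^2+\sum_{i\ne j}\big(2K_{ij}^2+M_{ij}^2\operatorname{Var}R_j+4K_{ij}M_{ij}v_j+M_{ij}^2v_iv_j\big)+o(1).
$$

This equals $\mathbb E\hat V+o(1)$, because $\mathbb E\varepsilon_iR_i-v_i=\theta_i\eta_i$ and $\sum_iM_{ii}^2r_i=O(k/n)$.

Finally,

$$
\operatorname{Var}\|MR\|^2\lesssim\|\Lambda M^2\eta\|^2+\|\Lambda M^2\Lambda\|_F^2+\sigma^{-2}\sum_i(M^2)_{ii}^2\,r_i\lesssim\frac1k+\frac1{n\sigma^2}.
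$$

In the rest of $\hat V$, the coefficient of $\varepsilon_jR_j$ is always $O(1/(n\sigma))$. By the Efron–Stein inequality, that part has variance $O(1/(n\sigma^2))$. ∎

### D.4 The test and its level

Let $\Xi$ be an independent standard normal variable, and define

$$
T^*=\frac{Q+\sqrt\gamma\,\Xi}{\sqrt{\max(\hat V,0)+\gamma}} .
$$

When $B>0$, we *screen* by setting $T^*=-\infty$ if $\|P_*R\|^2>C_0(k+b\delta^2)$. The constant $C_0$ is chosen in Section D.5.

For each of the $3^n$ sequences of compliance classes, compute the $(1-\alpha+\gamma)$-quantile of $T^*$ when the $Z_i$ are i.i.d. Bernoulli$(p)$. Let $c_n$ be the largest of these quantiles. Our test rejects if $T^*>c_n$, or if the test of Section D.1 rejects.

Under $H_0$, the outcome law in each compliance class does not depend on $Z$. Thus $Z$ is independent of $(Y,S)$. Conditioning on all outcomes and classes gives $\mathbb P(T^*>c_n)\le\alpha-\gamma$, so the test is valid.

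We claim that $\limsup c_n\le z_{\alpha-\gamma}$. Take any sequence of class configurations. Then $\theta=0$. Put $\varrho=\|P_*\eta\|/\sqrt{k+b\delta^2}$.

- Along a subsequence where $\varrho$ is bounded, Lemma D2 shows that the unscreened statistic converges to $N(0,1)$. Screening only lowers it.
- Along a subsequence where $\varrho\to\infty$, (10) gives $\mathbb E\|P_*\bar R\|^2\lesssim k(1+\varrho)=o(\|P_*\eta\|^2)$. Hence $T^*=-\infty$ with probability tending to one.

This proves the claim.

### D.5 The power

Take any sequence of laws in $\mathcal A_n$ with $\|\tau\|\le C_1\delta$. Pass to a subsequence along which $\mathfrak m$ and $\mathfrak v$ converge. Given the outcomes, (1) shows that

$$
\theta_i=\sqrt{pq}\,\phi\,\tau(U_{(i)}),\qquad \eta_i=\sigma\zeta(U_{(i)}).
$$

Splitting the cosine series at $k$ gives $\|\tau\|_\infty\lesssim\sqrt k\,\delta\to0$. Also $\|\theta\|^2=O_P(a\delta^2)=O_P(\sqrt k)$. By Lemma A2 and (8),

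$$
\theta^{\mathsf T}K\theta+\theta^{\mathsf T}M\eta=\mathfrak m+o_P(1),\qquad \|M\eta\|^2=w\sum_{l\le N}y_l^2G^l_{22}+o_P(1),
$$

$$
\|P_*\eta\|^2\le\{4C_1^2+o_P(1)\}\,b\delta^2 .
$$

Since $\mathbb E\|P_*\bar R\|^2\le2(2J+1)$, a large enough $C_0$ makes the probability of screening at most $\gamma+o(1)$.

By (1) and (3), $\|f_{zd}-1\|\lesssim\delta$ when $B>0$. Moreover,

$$
\mathbb E(R^2\mid U)-1=\sum_{z,d}\nu_{zd}R^2\{f_{zd}(U)-1\},\qquad
\mathbb E(\varepsilon R\mid U)=\sum_{z,d}\nu_{zd}\,\varepsilon R\{f_{zd}(U)-1\},
$$

where $\varepsilon$ and $R$ on the right are evaluated at $(z,d)$. In each sum, the absolute coefficients add up to at most one. So the averages of $|r_i-1|$, $v_i^2$ and $\eta_i^2$ tend to zero in probability. The row norm bounds for $K$ and $M$ now give

$$
\mathbb E(\hat V\mid Y_1,\dots,Y_n)=\|M\eta\|^2+\|M\|_F^2+2\|K\|_F^2+o_P(1)=\mathfrak v+o_P(1).
$$

Apply Lemma D2 conditionally, along further subsequences on which these limits hold almost surely. The unscreened statistic is asymptotically $N(\mathfrak m/\sqrt{\mathfrak v+\gamma},\,1)$. By Lemma D1,

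$$
2\mathfrak m\ge(u^2-2\gamma)+(\mathfrak v+\gamma)\ge2\sqrt{(u^2-2\gamma)(\mathfrak v+\gamma)} .
$$

Together with Section D.1, this shows that the worst-case power of our test has limit inferior at least

$$
\Phi\big(\sqrt{u^2-2\gamma}-z_{\alpha-\gamma}\big)-\gamma .
$$

Let $\gamma\to0$. ∎

## E The Extremal Problem and the Corollaries

**Ermakov's constant.** Let $t_0=(4s+1)^{1/(2s)}$ and $x^*(t)=c_0\{1-(t/t_0)^{2s}\}_+$, where $c_0=(2s+1)/(2st_0)$. Then $\int x^*=\int t^{2s}x^*=1$. For any profile,

$$
\int G_{11}x^*\ge c_0(1-t_0^{-2s})=\int(x^*)^2=2\kappa^2 .
$$

Cauchy–Schwarz gives $\frac12\int G_{11}^2\ge\kappa^2$. Step approximations to $x^*$, rescaled to meet the constraints, approach this value.

**The inequality in Theorem 2(c).** Let $\Gamma<1$, and write $\bar G=\int G$. The bias constraint and positive semidefiniteness give

$$
2\bar G_{12}\ge\bar G_{22}+1-\Gamma^2,\qquad \bar G_{12}^2\le\bar G_{22}. \tag{12}
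$$

Hence $\bar G_{22}\le4$ and $\bar G_{12}\ge(1-\Gamma^2)/2$. For any $t_1>0$, Cauchy–Schwarz gives $|\int_{t_1}^\infty G_{12}|\le2t_1^{-s}$. Choose $t_1$ with $2t_1^{-s}=(1-\Gamma^2)/4$. A second application of Cauchy–Schwarz gives

$$
\int_0^{t_1}\frac{G_{12}^2}{1-w+wG_{22}}\ge\frac{(1-\Gamma^2)^2}{16(t_1+4)} .
$$

This proves $u^2\ge\kappa^2A^2+cB^2$, and completes the proof of Theorem 2. ∎

**Proof of Corollary 1.** We have $n/n_{\rm ITT}\asymp A_n$ and

$$
n/n_*\asymp\min\Big\{a\delta^2,\ \sqrt{a(a+b)}\,\delta^2/\sqrt k\Big\},\qquad B_n^2\asymp\min\{a\delta^2,\ ab\delta^4/k\}.
$$

If $n/n_*\to0$, then $A_n\to0$ and $B_n\to0$. If $n/n_*\to\infty$, then $A_n\to\infty$ along subsequences with $a\ge b$, and $B_n\to\infty$ along subsequences with $a<b$. Apply Theorem 2. The last assertion follows from Theorem 1 and (9). ∎

**Proof of Corollary 2.** (a) If $\mu_0,\mu_1$ are fixed, then $b\delta^2\asymp a\delta^2=O(\sqrt k)$, so $w=0$. If $\Gamma=0$, all entries of $G$ are equal. Thus

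$$
u^2=\kappa^2(A^2+2B^2)=\lim\kappa^2(a^2+2ab)\delta^4/k,
$$

and $a^2+2ab=(pq\,n_{\rm eff})^2$.

(b) Here $a\delta^2\to B^2$, so $A=0$. By Cauchy–Schwarz and (12),

$$
\int\frac{G_{12}^2}{G_{22}}\ge\frac{\bar G_{12}^2}{\bar G_{22}}\ge1-\Gamma^2 .
$$

Equality holds for the profiles with $G_{12}=G_{22}=(1-\Gamma^2)G_{11}$. Hence $u^2=(1-\Gamma^2)B^2$. ∎
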